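\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newcommand{\R}{\mathbb R}
\renewcommand{\d}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{ric}}

\begin{document}
\title[Recognizing a ball at the optimal rate]{Recognizing a ball from the 1st eigenvalue at the optimal rate, without non-collapsing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
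Let $M^n$ be a closed hypersurface immersed in a normal ball of a manifold of sectional curvature at most $\d$, and let the Heintze--Reilly inequality be an equality up to a factor $1+\e$. Assuming a lower curvature bound and a bound on the volume and mean curvature of $M$, Hu and Xu showed that the ``enclosed'' ball is $C^{1,\alpha}$-close to a ball of constant curvature. We remove the bound on $M$, pinch only the $L^2$ norm of the mean curvature, allow the full range of radii, and obtain the optimal rate $\e^{2(1-\alpha)/(n+3)}$. If the lower curvature bound is removed as well, the ball is still $C\e^{2/(n+2)}$-close in the Gromov--Hausdorff sense, and $C\e$-close in its interior.
\end{abstract}
\maketitle

\section{Introduction}

Let $M^n$, $n\ge2$, be a closed connected submanifold of a manifold $N$ with sectional curvature $K_N\le\d$. Let $H$ be its mean curvature vector and $\|H\|_2^2$ the mean value of $|H|^2$. Suppose that $M$ lies in a \emph{geodesic contractible} ball $B(p,R)$, that is, $R\le\operatorname{inj}(p)$. The first nonzero eigenvalue of $M$ then satisfies
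\begin{equation}\label{HR}
\lambda_1(M)\le n(\d+\|H\|_2^2).
\end{equation}
This is due to Reilly \cite{Re} in Euclidean space, to Heintze \cite{He} for $\d\ge0$ and $R\le\frac{\pi}{4\sqrt\d}$, to El Soufi and Ilias \cite{EI} in hyperbolic space, and to Niu and Xu \cite{NX} for $\d<0$. (We read $\pi/\sqrt\d$ as $\infty$ if $\d\le0$.)

The shape of hypersurfaces that are almost extremal for \eqref{HR} was studied in \cite{CG,GR,AG}. Hu and Xu discovered that such a hypersurface also determines the ambient metric inside it. Let $s_\d$ be the solution of $s''+\d s=0$ with $s(0)=0$, $s'(0)=1$.

\begin{theo}[Hu--Xu \cite{HX1}]\label{HX}
Let $N^{n+1}$ be complete with $\mu\le K_N\le\d$, and let $M$ be a closed connected oriented hypersurface immersed in a geodesic contractible ball $B(p,R)$. If $\d>0$, let $R\le\frac{\pi}{8\sqrt\d}$ and $|M|\le|S^n|s_\d^n(\frac{\pi}{4\sqrt\d})$. Suppose that
\begin{equation}\label{A}
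|M|^{1/n}\|H\|_\infty\le A
\end{equation}
and $n(\d+\|H\|_\infty^2)\le(1+\e)\lambda_1(M)$ with $\e$ small. Then $M$ is within Hausdorff distance $C\e^{\frac1{4n+2}}s_\d(R_0)$ of a sphere $S(p_0,R_0)$, and the $C^{1,\alpha}$-distance from $B(p_0,R_0)$ to a ball of constant curvature $\d$ tends to $0$ with $\e$.
\end{theo}

They remark that $\frac{\pi}{8\sqrt\d}$ is a technical restriction, that $\frac{\pi}{2\sqrt\d}$ cannot be exceeded, and that the lower curvature bound might be weakened. In \cite{HX2} they remove the non-collapsing condition \eqref{A} for convex hypersurfaces. To our knowledge these are the only stability results for the enclosed ball.

We work under the following hypothesis.
\begin{enumerate}
\item[(P)] $N^{n+1}$ is complete, $n\ge2$, and $K_N\le\d$. The closed connected hypersurface $M$ is immersed in a geodesic contractible ball $B(p,R)$ with $R<\frac{\pi}{2\sqrt\d}$, and
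\[
n(\d+\|H\|_2^2)\le(1+\e)\lambda_1(M),\qquad 0<\e\le\e_0 .
\]
\end{enumerate}
Let $p_0$ be the center of mass of $M$ (see \S\ref{sec:center}), and define $R_0\le R$ by $s_\d(R_0)^{-2}=\d+\|H\|_2^2$. We always \emph{rescale so that $s_\d(R_0)=1$}. As in \cite{HX1}, we lift to a tangent space. Thus $B(p_0,R_0)$ is the $R_0$-ball of $T_{p_0}N$ with the pull-back metric $g$ and its length distance $d$; it is the usual ball if $R_0\le\operatorname{inj}(p_0)$.

Let $B_\d(R_0)$ be the $R_0$-ball of the space form, with metric $g_\d$ and distance $d_\d$. We call $B(p_0,R_0)$ \emph{$\eta$-close to $B_\d(R_0)$ in $C^{1,\alpha}$} if it has an embedding $F$ into the space form whose image lies between $B_\d(R_0-\eta)$ and $B_\d(R_0+\eta)$, and $\|F_*g-g_\d\|_{C^{1,\alpha}}\le\eta$ on the whole image.

\begin{mainthm}
Assume {\rm(P)}.
\begin{enumerate}
\item[(M1)] The sphere $S(p_0,R_0)$ lies in the $C\e^{\frac1{n+2}}$-neighborhood of $M$. If \eqref{A} holds, their Hausdorff distance is at most $C\e^{\frac1{n+2}}$.
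\item[(M2)] If $K_N\ge\mu$, then for each $0\le\alpha<1$ the ball $B(p_0,R_0)$ is $C\e^{\frac{2(1-\alpha)}{n+3}}$-close to $B_\d(R_0)$ in $C^{1,\alpha}$.
\end{enumerate}
The constants $\e_0$ and $C$ depend only on $n$ and $\d R^2$, and also on $A$ in the second half of {\rm(M1)} and on $\mu R^2,\alpha$ in {\rm(M2)}. For all $n$ and $\alpha$ the exponent in {\rm(M2)} is optimal, even under the hypotheses of Theorem \ref{HX}.
\end{mainthm}

Without a lower curvature bound even $C^0$-closeness fails (Example \ref{ex2}). Nevertheless (P) alone determines the ball as a metric space. We identify $B(p_0,R_0)$ with $B_\d(R_0)$ by normal coordinates.

\begin{theo}\label{GH}
Assume {\rm(P)}. With $\e_0$ and $C$ depending only on $n$ and $\d R^2$,
\[
0\le d-d_\d\le C\e^{\frac2{n+2}}\ \text{ on }B(p_0,R_0),\qquad
d-d_\d\le C\e\,\tau^{-\frac n2}\ \text{ on }B(p_0,R_0-\tau)
\]
for all $0<\tau<R_0$. In particular $d_{GH}(B(p_0,R_0),B_\d(R_0))\le C\e^{\frac2{n+2}}$.
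\end{theo}

\begin{rem}
The hypotheses of Theorem \ref{HX} imply (P), and by \eqref{HR} the radii defined by $\|H\|_2$ and $\|H\|_\infty$ then differ by $O(\e)$. The second half of (M1) does need a hypothesis beyond (P): for $n\ge4$, long thin tubes can be attached to a round sphere with little effect on $\lambda_1$ and $\|H\|_2$ \cite{AG}. We do not claim that the exponent in (M1) is optimal.
\end{rem}

\begin{rem}
The linear dependence on $\e$ in Theorem \ref{GH} is optimal: take $\d=0$ and a unit sphere in the space of curvature $-\e$. The exponent $\frac2{n+2}$ is optimal for $n=2$. For $n\ge3$ we do not know the best exponent for the whole ball; by Example \ref{ex2} it is at most $\min\{\frac12,\frac2n\}$.
\end{rem}

We now describe the proofs. Without \eqref{A}, $M$ may have arbitrarily many sheets, and Moser iteration is not available. Instead we project the normalized volume of $M$ to the sphere of directions at $p_0$. The projection turns out to be comparable to the round measure outside a very small set. (In Euclidean space, weak equidistribution was proved in \cite{AG}.) The tool is a quantitative form of Allard's strong constancy lemma \cite{Al}.

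For (M2), this gives an $L^1$ bound of order $\e$ for $\d-K_N$. The suitably shifted Einstein tensor is nonnegative and divergence free, so it obeys monotonicity formulas (cf.\ \cite{DLW}), like a minimal submanifold of codimension two. We apply to it Zhu's moving-center argument \cite{Zh} for the area bound of Brendle and Hung \cite{BrH}. This limits the concentration of curvature near the boundary and produces the exponent. For Theorem \ref{GH}, an eikonal inequality shows that most distances between points of a geodesic sphere are almost those of the model. Karcher's centers of mass \cite{Ka} then carry this to all pairs of points.

The integral estimates are in \S\ref{sec:2}. In \S\ref{sec:3} we prove Main Theorem, using the equidistribution proved in \S\ref{sec:4}. Theorem \ref{GH} is proved in \S\ref{sec:5}. The examples are in \S\ref{sec:6}, and the constancy lemma is proved in the Appendix.

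\section{Preliminaries}\label{sec:2}

Put $c_\d=s_\d'$ and $\Phi_\d(r)=\int_0^rs_\d$, so that $c_\d^2+\d s_\d^2=1$ and $c_\d=1-\d\Phi_\d$. \emph{Integrals over $M$ are taken with respect to the normalized volume $m$}, $m(M)=1$. Unless otherwise stated, $C,c>0$ depend only on $n$ and $\d R^2$, the symbol $\asymp$ means comparability up to such constants, and $\e_0$ is as small as needed.

\subsection{Convexity}
Consider a closed ball of radius $<\frac\pi{2\sqrt\d}$ that is embedded by the exponential map of its center. By Hessian comparison its boundary is strictly convex and it contains no closed geodesic. A compact locally $\mathrm{CAT}(\d)$ length space without closed geodesics is $\mathrm{CAT}(\d)$ \cite[II.4.16]{BH}. So, for its length distance, the ball is uniquely geodesic, and the comparison theorems apply from each of its points $y$. We write $\log_y=\exp_y^{-1}$. Geodesics from the boundary to interior points enter transversally. Hence the averages of functions of distance used below attain their minima at interior critical points.

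\subsection{Center of mass}\label{sec:center}
Following \cite{NX} and \cite{He} respectively, put
\[
f=s_\d/c_\d\quad(\d\le0),\qquad f=s_\d\quad(\d>0).
\]
Choose $R'<R$ with $M\subset B(p,R')$. The center of mass $p_0$ is a minimum point of $y\mapsto\int_M\int_0^{d(y,x)}f$ on $\bar B(p,R')$, where $d$ is the length distance. We lift $M$ by $\log_{p_0}$, and from now on work in $T_{p_0}N$ with the pull-back metric and polar coordinates $(r,\xi)$. On $M$ we have $r<2R$ and $f(r)\asymp r$. The map $Y=f(r)\xi:M\to\R^{n+1}$ has mean zero.

For $r<\pi/\sqrt\d$, Hessian comparison gives
\[
g=dr^2+s_\d^2g_r,\qquad \cS:=\Hess r-\frac{c_\d}{s_\d}(g-dr^2)=\frac12s_\d^2\,\partial_rg_r\ge0 .
\]
Thus the metrics $g_r$ on $S^n$ increase from the round metric $g_0$, and $d\ge d_\d$. On $M$ we put
\[
S=\tr_M\cS\ge0,\qquad D=\tr_M\big(s_\d^2(g_r-g_0)\big)=n-|\nabla^Mr|^2-s_\d^2|d\xi|^2\ge0 .
\]
We abbreviate $B_t=B(p_0,t)$ and $M_0=\{x\in M:|r-R_0|\le R_0/2\}$.

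\subsection{Test functions}
The form $Q(Z)=\int_M(|dZ|^2-\lambda_1|Z|^2)$ is nonnegative on maps of mean zero. The next lemma retains the remainders in the arguments of \cite{He,NX}.

\begin{lem}\label{int}
We have $\d+\|H\|_2^2\ge s_\d(R)^{-2}$. Hence $R_0\le R$ is well defined, and after rescaling $R_0\asymp1$, $|\d|\le C$ and $\|H\|_2=c_\d(R_0)\asymp1$. Moreover
\[
Q(Y)+\int_M\big(D+rS+r^2|\nabla^Mr|^2+(r-R_0)^2\big)+\int_{M_0}|H+c_\d(R_0)\partial_r|^2\le C\e .
\]
\end{lem}
\begin{proof}
Let $h=\|H\|_2$. We use $\int_M\divv_MX=-n\int_M\langle H,X\rangle$.

\emph{Case $\d\le0$.} Here $\divv_M(f\partial_r)=n+\d f^2|\nabla^Mr|^2+fS$. With $I=\int_Mf^2$, for every $\lambda$ we get
\begin{equation}\label{id}
\int_M|H+\lambda f\partial_r^\perp|^2+\lambda\Big(\lambda+\frac{2\d}n\Big)\int_Mf^2|\nabla^Mr|^2+\frac{2\lambda}n\int_MfS=h^2-2\lambda+\lambda^2I .
\end{equation}
The same identity with center $p$ and $\lambda=f(R)^{-2}>-\d$ gives $h\ge1/f(R)$, which is the first assertion. Now $h^2+\d=1$. Since $|dY|^2\le(n-D)/c_\d^2$ and $c_\d^{-2}=1+\d f^2$,
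\[
Q(Y)+\int_MD/c_\d^2+n(h^2I-1)\le(n-\lambda_1)I\le n\e I .
\]
For $\lambda=h^2$, the right side of \eqref{id} is $h^2(h^2I-1)$, and $\lambda+2\d/n\ge1$. So $0\le h^2I-1\le C\e$, and $Q(Y)$, $\int_MD$ and all terms on the left of \eqref{id} are $O(\e)$. Put $\psi=f^2$.

\emph{Case $\d>0$.} Here $\divv_M(f\partial_r)=nc_\d+fS$. With center $p$ this gives $c_\d(R)\le hs_\d(R)$, the first assertion. By the choice of $p_0$, $\bar c:=\int_Mc_\d\ge c_\d(R)$. Put $I=(1-\bar c^2)/\d\ge\int_Mf^2$. We have $|dY|^2+\d^{-1}|\nabla^Mc_\d|^2=n-D$ and $Q(c_\d-\bar c)\ge0$, so
\[
Q(Y)+\int_MD\le n-\lambda_1I .
\]
With $\lambda=\bar c/I$,
\[
\int_M|H+\lambda f\partial_r|^2+\frac{2\lambda}n\int_MfS\le h^2-\frac{\bar c^2}I=1-\frac1I .
\]
Thus $1\le I\le1+\e$, both left sides are $O(\e)$, and $|\bar c-c_\d(R_0)|\le C\d\e$. Note that $\lambda f\nabla^Mr$ is the tangential part of $H+\lambda f\partial_r$. Put $\psi=\Phi_\d$.

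In both cases $\psi'\asymp r$ and $\int_M\psi(r)=\psi(R_0)+O(\e)$. The Poincar\'e inequality for $\psi(r)$ gives $\int_M(r-R_0)^2\le C\e$. The last term of the lemma is then bounded because $\lambda f(R_0)=c_\d(R_0)+O(\e)$.
\end{proof}

By the Cauchy--Schwarz inequality for $Q$ and the Riesz theorem, there is an $\R^{n+1}$-valued one-form $E$ with $\int_M|E|^2\le Q(Y)$ and
\begin{equation}\label{E}
\int_M\big(\langle dY,dZ\rangle-\lambda_1\langle Y,Z\rangle\big)=\int_M\langle E,dZ\rangle
\end{equation}
for all Lipschitz $Z$. We collect all errors in one function $e\ge0$, equal to $0$ outside $M_0$ and given on $M_0$ by
\[
e^2=(r-R_0)^2+|\nabla^Mr|^2+D+S+|E|^2+|H+c_\d(R_0)\partial_r|^2 .
\]
Then
\begin{equation}\label{e}
\int_Me^2\le C\e .
\end{equation}

\section{Proof of Main Theorem}\label{sec:3}

Let $\omega$ be the round probability measure on $S^n$, $\theta$ the round distance, and $\cC(q,\ell)$ the open cap of radius $\ell$ about $q$. Fix a smooth $\chi:\R\to[0,1]$ supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Put
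\[
\chi_\tau=\chi\Big(\frac{r-R_0}\tau\Big),\qquad \nu_\tau=\xi_*(\chi_\tau^2\,m).
\]

\begin{theo}\label{dens}
Assume {\rm(P)}. There is $\gamma_0(n,\d R^2)>0$ with the following property. Let $0<\ell\le\pi$, $0<\tau\le R_0/4$, $\e\le\ell^{n+2}$ and
\[
\gamma:=\sqrt{\e\ell^{-n}}\,(1+\ell/\tau)\le\gamma_0 .
\]
Then $\frac12\omega\le\nu_\tau\le C\omega$ outside a Borel set $\cB$ with $\omega(\cB)+\nu_\tau(\cB)\le C\gamma^2\ell^n$.
\end{theo}

The proofs of Theorems \ref{dens} and \ref{GH} do not use the rest of this section.

\begin{proof}[Proof of (M1)]
Take $\ell=\Lambda\e^{1/(n+2)}$ and $\tau=\ell^2$, with $\Lambda$ a large constant. Then $\cB$ has smaller measure than a cap of radius $\ell$. So for each $a\in S^n$, some point of $M$ has $\theta(\xi,a)<\ell$ and $|r-R_0|<\ell^2$. By Theorem \ref{GH}, its distance from $(R_0,a)$ is at most $C\ell$.

For the converse, let $x\in M$ and $s\le R_0/2$. By the monotonicity formula (see \cite[Lemma 3.6]{HX1}), the part of $M$ within distance $s$ of $x$ in $\bar B(p,R')$ has volume at least $c\min\{s,\|H\|_\infty^{-1}\}^n$. By \eqref{A} and $\|H\|_\infty\ge c$, its $m$-measure is at least $cA^{-n}s^n$. If $|r(x)-R_0|\ge2s$, Lemma \ref{int} gives $s^{n+2}\le CA^n\e$.
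\end{proof}

In the rest of this section $K_N\ge\mu$, where we may assume $\mu\le0$, and constants may depend on $\mu R^2$ and $\alpha$. Note that $|\mu|\le C$. Put
\[
\rho=\e^{\frac2{n+3}},\qquad t=R_0-2\rho,
\]
\[
\ric=n\d g-\operatorname{Ric}\ge0,\qquad k=\tfrac12\tr\ric,\qquad G=kg-\ric .
\]
In any orthonormal frame, $k=\sum_{i<j}(\d-K_{ij})$ and $G_{11}=\sum_{1<i<j}(\d-K_{ij})$. Together with the Bianchi identity this gives
\begin{equation}\label{G}
0\le G\le kg,\qquad \tr G=(n-1)k,\qquad \divv G=0 .
\end{equation}

\begin{lem}\label{L1}
$\int_{B_t}k\le C\e$.
\end{lem}
\begin{proof}
Let $\mathcal K(r,a)=\int_0^rs\,\ric_{rr}(s,a)\,ds$, where $\ric_{rr}=\ric(\partial_r,\partial_r)$. We claim that
\begin{equation}\label{ray}
\mathcal K(r,\xi)\le Ce^2\quad\text{on }M_0 .
\end{equation}
The Riccati equation reads $(\tr\cS)'+2\frac{c_\d}{s_\d}\tr\cS+|\cS|^2=\ric_{rr}$. Since $0\le\cS\le Cg$ and $g_0\le g_r\le Cg_0$,
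\[
\mathcal K\le r\tr\cS+C\int_0^r\tr\cS=r\tr\cS+\frac C2\log\det(g_0^{-1}g_r)\le C\tr\big(\cS+s_\d^2(g_r-g_0)\big).
\]
A nonnegative form $T$ with $T(\partial_r,\cdot)=0$ satisfies $\tr_MT\ge(1-|\nabla^Mr|^2)\tr T$. This proves \eqref{ray} where $e\le\frac12$. Elsewhere it holds because $\mathcal K\le C$.

Let $\tau_j=2^{-j}R_0/4$ for $0\le j\le J$, where $\rho\le\tau_J<2\rho$. Put $\mathcal K_0=\mathcal K(R_0-\tau_0,\cdot)$ and $\mathcal K_j=\mathcal K(R_0-\tau_j,\cdot)-\mathcal K(R_0-\tau_{j-1},\cdot)$, so that $0\le\mathcal K_j\le C\tau_j$. Theorem \ref{dens} applies with $\ell=\sqrt\rho$ and $\tau=\tau_j$, because then $\gamma\le2\sqrt\ell$. Since $r\ge R_0-\tau_j$ on the support of $\chi_{\tau_j}$,
\begin{equation}\label{Kint}
\begin{split}
\int\mathcal K(t,\cdot)\,d\omega&\le\sum_j\Big(2\int\mathcal K_j\,d\nu_{\tau_j}+C\tau_j\,\e\,(1+\rho\tau_j^{-2})\Big)\\
&\le2\int_{M_0}\mathcal K(r,\xi)+C\e\le C\e .
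\end{split}
\end{equation}

Now let $\mathcal F(r)=\int_{\partial B_r}G_{rr}$. By \eqref{G} and $k=G_{rr}+\ric_{rr}$,
\[
\mathcal F'=\int_{\partial B_r}\langle G,\Hess r\rangle\le\frac{c_\mu}{s_\mu}\Big((n-2)\mathcal F+(n-1)\int_{\partial B_r}\ric_{rr}\Big).
\]
Hence $(s_\mu^{2-n}\mathcal F)'\le Cr\int\ric_{rr}(r,\cdot)\,d\omega$, and $s_\mu^{2-n}\mathcal F\to0$ as $r\to0$. By \eqref{Kint}, $\mathcal F\le C\e$ on $[0,t]$. Also $\int_{B_t}\ric_{rr}\le C\e$ by \eqref{Kint}, and the lemma follows.
\end{proof}

The vector field in the next proof is adapted from Zhu \cite{Zh}.

\begin{lem}\label{move}
Let $x\in B_{R_0+20\rho}$, $r_x=d(x,\cdot)$, and $\psi=r_x^2/(t^2-r^2)$ on $B_t$. Then for all $\lambda>0$,
\[
I(\lambda):=\int_{\{\psi<\lambda\}}k\le C\e\lambda^{\frac{n-1}2}.
\]
\end{lem}
\begin{proof}
For $\lambda\ge1$ use Lemma \ref{L1}. By approximation we may assume $r(x)\ne t$, so that $\psi$ is proper. Let $\lambda<1$ be a regular value, and put $X=r\nabla r$, $X_x=r_x\nabla r_x$ and $W=X_x-\lambda X$. On $\{\psi<\lambda\}$ we have $r_x^2\le C\lambda$, so $\nabla W\ge(1-C\lambda)g$ by Hessian comparison. On $\{\psi=\lambda\}$ we have $\nabla\psi=2(X_x+\lambda X)/(t^2-r^2)$, and therefore
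\[
G(W,\nabla\psi)=2\,\frac{G(X_x,X_x)-\lambda^2G(X,X)}{t^2-r^2}\le2\lambda k .
\]
The divergence theorem and \eqref{G} give
\[
(n-1)(1-C\lambda)I(\lambda)\le2\lambda\int_{\{\psi=\lambda\}}\frac k{|\nabla\psi|}=2\lambda I'(\lambda).
\]
This holds for almost every $\lambda<1$, and $I$ is nondecreasing. Integration yields $I(\lambda)\le C\lambda^{(n-1)/2}I(1)$.
\end{proof}

In the space form, the coordinates $s_\d(r)\xi_i$ are annihilated by the operator $Lu=\Hess u+\d ug$. We construct approximate solutions in $N$.

\begin{lem}\label{lin}
There are smooth functions $u_1,\dots,u_{n+1}$ on $B_{R_0+20\rho}$ such that $|Lu_i|\le C\rho$, $u_i(p_0)=0$, and the $\nabla u_i(p_0)$ form the standard basis.
\end{lem}
\begin{proof}
Let $x\in B_{R_0+20\rho}$ and $y\in B_{R_0/2}$. Let $\cS_y$ be the tensor $\cS$ with center $y$. Then $L\Phi_\d(r_y)-g=s_\d(r_y)\cS_y\ge0$, and the Riccati equation gives $(s_\d^2\tr\cS_y)'\le s_\d^2k$ along $[y,x]$. Thus $|L\Phi_\d(r_y)-g|(x)\le C\int_{[x,y]}k$. Let $\Gamma$ be the union of the segments $[x,y]$, $y\in B_{R_0/2}$. In polar coordinates at $x$ we obtain
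\begin{equation}\label{cone}
\int_{B_{R_0/2}}|L\Phi_\d(r_y)-g|(x)\,dy\le C\int_\Gamma k\,r_x^{-n}.
\end{equation}
As $k\le C$, the region $r_x\le200\rho$ contributes at most $C\rho$. By convexity of $r$, we have $r\le R_0+20\rho-r_x/4$ on $\Gamma$. So on the rest of $\Gamma$ we have $t-r\ge r_x/8$ and $\psi\le Cr_x$. By Lemma \ref{move}, the shell $s\le r_x\le2s$ contributes at most $C\e s^{-(n+1)/2}$. Summing over dyadic $s\ge200\rho$, we bound \eqref{cone} by
\[
C\rho+C\e\rho^{-\frac{n+1}2}=2C\rho .
\]
Now put $u_i(x)=-c_0\int_{B_{R_0/2}}\xi_i(y)\,\Phi_\d(d(x,y))\,dy$, where $dy$ is Lebesgue measure in normal coordinates, which is comparable to the volume. Since $\xi_i$ is odd, $u_i(p_0)=0$ and $|Lu_i|\le C\rho$. A suitable $c_0\asymp1$ gives the required gradients.
\end{proof}

\begin{proof}[Proof of (M2)]
Let $0<\alpha<1$; the case $\alpha=0$ follows by ignoring the H\"older seminorms. For tensors, $[\,\cdot\,]_\alpha$ is taken by parallel transport between points at distance at most $\rho$.

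We first smooth the $u_i$ at scale $\rho$. The curvature is bounded, and the injectivity radius at points of $B_{R_0}$ is at least $c$. By Jost and Karcher \cite{JK}, each ball $B(z,10\rho)$, $z\in B_{R_0}$, therefore has harmonic coordinates $y$, centered at $z$, with
\[
|g_{ij}-\delta_{ij}|+\rho|\partial g_{ij}|+\rho^{1+\alpha}[\partial g_{ij}]_\alpha\le C\rho^2 .
\]
For $u=u_i$, put $u^z=u(z)+\sum_j\partial_ju(z)y_j-\frac\d2u(z)|y|^2$. Then $|Lu^z|\le C\rho$ and $[Lu^z]_\alpha\le C\rho^{1-\alpha}$. As $u-u^z$ vanishes to first order at $z$, also $|\nabla^j(u-u^z)|\le C\rho^{3-j}$ for $j\le2$.

Let $z$ run through a maximal $\rho$-separated subset of $B_{R_0}$. Bump functions in these charts give a partition of unity $\zeta_z$ on $B_{R_0}$, supported in the balls $B(z,2\rho)$, with bounded overlap. It satisfies $|\nabla^j\zeta_z|\le C\rho^{-j}$ for $j\le2$ and $[\nabla^2\zeta_z]_\alpha\le C\rho^{-2-\alpha}$. Put $F_i=\sum_z\zeta_zu_i^z$. Near a point $z'$ of the net we have $F_i=u_i^{z'}+\sum_z\zeta_z(u_i^z-u_i^{z'})$, so
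\begin{equation}\label{F}
\|F_i-u_i\|_{C^1}\le C\rho^2,\qquad|LF_i|\le C\rho,\qquad[LF_i]_\alpha\le C\rho^{1-\alpha}.
\end{equation}

Let $h^{ij}=\langle\nabla F_i,\nabla F_j\rangle+\d F_iF_j-\delta_{ij}$. Then $h^{ij}(p_0)=O(\rho^2)$ and
\[
dh^{ij}=LF_i(\nabla F_j,\cdot)+LF_j(\nabla F_i,\cdot).
\]
Hence $\|h^{ij}\|_{C^1}\le C\rho$ and $[dh^{ij}]_\alpha\le C\rho^{1-\alpha}$. The first bound extends the second to points at distance more than $\rho$.

Integrating \eqref{F} along radial geodesics gives $F=s_\d(r)\xi+O(\rho)$. In the coordinates $y=s_\d(r)\xi$, the inverse of $g_\d$ is $\delta_{ij}-\d y_iy_j$, which is uniformly positive near $B_\d(R_0)$. So $dF$ has a bounded inverse. As $|\nabla^2F|\le C$, the map $F$ is bi-Lipschitz on pairs at distance at most $c$. On the other pairs it is bi-Lipschitz because it is $C\rho$-close to $s_\d(r)\xi$. Thus $F$ is an embedding, and by degree its image lies between the balls $B_\d(R_0\pm C\rho)$. Finally, the inverse of $F_*g$ is $\delta_{ij}-\d y_iy_j+h^{ij}\circ F^{-1}$, whence $\|F_*g-g_\d\|_{C^{1,\alpha}}\le C\rho^{1-\alpha}$. Optimality is shown in Example \ref{ex1}.
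\end{proof}

\section{1st eigenvalue pinching implies equidistribution}\label{sec:4}

Here we prove Theorem \ref{dens}. No lower curvature bound is assumed. Functions and vector fields on $S^n$ are regarded as functions on $M_0$ by composition with $\xi$.

\subsection{An approximate divergence theorem}

\begin{lem}\label{stat}
Let $V$ be a smooth vector field on the round $S^n$, and let $\phi$ be a Lipschitz function on $M$ supported in $M_0$. With $V^M=(d\xi)^*V$,
\[
\Big|\int_M\big(\phi\divv V+\langle\nabla^M\phi,V^M\rangle\big)\Big|\le C\int_Me\big(|\phi|(|V|+|\nabla V|)+|\nabla^M\phi||V|\big).
\]
\end{lem}
\begin{proof}
Take $Z=\phi V/f(r)$ in \eqref{E}, so that $\langle Y,Z\rangle=0$. The terms containing $E$ or $\nabla^Mr$ are bounded by the right side. What remains of $\langle dY,dZ\rangle$ is $\langle\nabla^M\phi,V^M\rangle+\phi\langle d\xi,\nabla V\circ d\xi\rangle$. The $n$ singular values $\sigma_i$ of $s_\d\,d\xi:T_xM\to T_\xi S^n$ satisfy
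\begin{equation}\label{sv}
0\le\sigma_i\le1,\qquad\sum(1-\sigma_i^2)=|\nabla^Mr|^2+D\le e^2 .
\end{equation}
Also $|s_\d(r)-1|\le Ce$. So $|d\xi\,(d\xi)^*-\mathrm{Id}|\le Ce$, and the lemma follows.
\end{proof}

Since $|\nabla^Mr|\le\min\{1,e\}$ on $M_0$, we have
\begin{equation}\label{cut}
(1+e)|\nabla^M\chi_\tau|\le Ce/\tau .
\end{equation}
So for a Lipschitz $\varphi:S^n\to[0,1]$, the choice $\phi=\chi_\tau^2\varphi$ gives
\begin{equation}\label{statnu}
\Big|\int\varphi\divv V\,d\nu_\tau\Big|\le C\int_M\chi_\tau\Big(e|\nabla V|+\frac e\tau|V|+(1+e)|\nabla^M\varphi||V|\Big).
\end{equation}

\subsection{Mass and height over a cap}
Write $\theta_q=\theta(q,\cdot)$. Fix a smooth nonincreasing function $\beta$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $\ell\le1$, let $\beta_{q,\ell}$ be the multiple of $\beta(\theta_q/\ell)$ with $\omega$-integral $1$. For $\ell>1$, let $\beta_{q,\ell}=1$. For $\sigma\le\min\{1,\ell/2\}$, let $V_{q,\sigma,\ell}=v(\theta_q)\nabla\theta_q$ be the smooth field with divergence $\beta_{q,\sigma}-\beta_{q,\ell}$. This divergence changes sign once, from positive to negative. Integrating $(v\sin^{n-1}\theta)'$, we find that the field vanishes for $\theta_q\ge4\ell$, and
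\begin{equation}\label{V}
0\le v\le C(\sigma+\theta_q)^{1-n},\qquad|\nabla V_{q,\sigma,\ell}|\le C(\sigma+\theta_q)^{-n}.
\end{equation}

\begin{lem}\label{caps}
Let $0<\ell\le\pi$, $\kappa=\e\ell^{-n}\le1$ and $\chi_*=\chi_{R_0/2}$. For all $q\in S^n$,
\begin{gather*}
m\big(M_0\cap\xi^{-1}\cC(q,\ell)\big)\le C\ell^n,\qquad\Big|\int_M\chi_*\beta_{q,\ell}-1\Big|\le C\sqrt\kappa,\\
\int_M\chi_*|r-R_0|\,\beta_{q,\ell}\le C(\ell\sqrt\kappa+\kappa).
\end{gather*}
\end{lem}
\begin{proof}
By Lemma \ref{int}, $m(\chi_*\ne1)\le C\e$, and the case $\ell>1$ is clear. Let $\ell\le1$, $V=V_{q,\ell,\pi}$, and $\mathcal N=\sup_q\ell^{-n}m(M_0\cap\xi^{-1}\cC(q,\ell))$. The mass of $M_0$ over a cap of radius $s\ge\ell$ is at most $C\mathcal Ns^n$. Lemma \ref{stat} with $\phi=\chi_*$ and \eqref{e} give
\[
\Big|\int_M\chi_*(\beta_{q,\ell}-1)\Big|\le C\int_Me\,(\ell+\theta_q)^{-n}\le C\sqrt{\kappa\mathcal N}.
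\]
Hence $\mathcal N\le C(1+\sqrt{\mathcal N})$, and the first two estimates follow.

Let $w=\chi_*(r-R_0)$. Then $|w|+|\nabla^Mw|\le Ce$. From
\[
\Delta_Mr=(n-|\nabla^Mr|^2)\frac{c_\d}{s_\d}+S+n\langle H,\partial_r\rangle
\]
we get $|\Delta_Mw|\le C(e+e^2)$. Write $V=-\nabla\Psi$, with $\Psi=\int_{\theta_q}^\pi v$. Then $0\le\Psi\le C(\ell+\theta_q)^{3/2-n}$, so $\int_{M_0}\Psi^2\le C\ell^{2-n}$. Lemma \ref{stat} with $\phi=|w|$ and Kato's inequality $\Delta_M|w|\ge-|\Delta_Mw|$ yield
\[
\int_M|w|(\beta_{q,\ell}-1)\le\int_M\Psi|\Delta_Mw|+C\kappa\le C(\ell\sqrt\kappa+\kappa).
\]
Finally, $\int_M|w|\le C\sqrt\e\le C\ell\sqrt\kappa$.
\end{proof}

\subsection{Density bounds}
The following lemma is proved in the Appendix.

\begin{lem}\label{const}
Let $0<\sigma\le\frac1{20}$. Let $\nu$ be a finite measure on $S^n$ with absolutely continuous part $\vartheta\omega$, and put $\bar\vartheta=\int\beta_{q,\sigma}\,d\nu$. Suppose that
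\[
\Big|\int\divv V\,d\nu\Big|\le\eta_1\|\nabla V\|_{L^2(\omega)}+\eta_2\|\nabla V\|_\infty
\]
for all smooth $V$ supported in $\cC(q,20\sigma)$. Then, outside a set of measure at most $C(n)(\eta_1^2+\eta_2)$, every $y\in\cC(q,\sigma)$ satisfies
\[
|\vartheta(y)-\bar\vartheta|\le\tfrac18,\qquad\nu(\cC(y,s))\le C(n)(1+\bar\vartheta)s^n\quad(0<s\le\sigma).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{dens}]
Let $\nu=\nu_\tau$ and $\sigma=\ell/100$. We have $0\le\chi_*-\chi_\tau^2\le2\chi_*|r-R_0|/\tau$. So Lemma \ref{caps} and $\e\le\ell^{n+2}$ give $|\int\beta_{q,\sigma}\,d\nu-1|\le C\gamma\le\frac18$ for all $q$.

Consider the open set
\[
\Omega=\{y:\nu(\cC(y,s))>C_1s^n\text{ for some }s>0\}.
\]
Here $C_1\ge3C(n)$ is so large that, by Lemma \ref{caps}, only radii $s<\sigma$ can occur. Outside $\Omega$ we have $\nu\le C\omega$. Also $\nu(\Omega)\le C\omega(\Omega)$. This is trivial if $\Omega=S^n$. Otherwise apply Vitali's lemma to the caps $\cC(y,\theta(y,\Omega^c))\subset\Omega$, noting that each five-fold enlargement lies in a cap of comparable radius centered outside $\Omega$.

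Cover $S^n$ by caps $\cC(q_j,\sigma)$ such that the $\cC_j'=\cC(q_j,20\sigma)$ have bounded overlap. Put
\[
\e_j=(1+\ell/\tau)^2\int_{\xi^{-1}\cC_j'}e^2,\qquad\text{so that}\qquad\sum_j\e_j\le C\gamma^2\ell^n .
\]
In \eqref{statnu} take $\varphi=1$ and $V$ supported in $\cC_j'$. Apply the Cauchy--Schwarz inequality, split the resulting $\nu$-integral between $\Omega^c$ and $\Omega$, and use $\|V\|\le C\ell\|\nabla V\|$ in $L^2(\omega)$ and in $L^\infty$. This gives the hypothesis of Lemma \ref{const} with $\eta_1=C\sqrt{\e_j}$ and $\eta_2=C(\e_j\,\nu(\Omega\cap\cC_j'))^{1/2}$. The set $\cB=\Omega\cup\{\vartheta<\frac12\}$ is covered by the exceptional sets of that lemma. Summing over $j$,
\[
\omega(\cB)\le C\gamma^2\ell^n+C\big(\gamma^2\ell^n\,\omega(\cB)\big)^{1/2}.
\]
Hence $\omega(\cB)\le C\gamma^2\ell^n$. Finally $\nu(\cB)\le\nu(\Omega)+C\omega(\cB)\le C\omega(\cB)$.
\end{proof}

\section{Proof of Theorem \ref{GH}}\label{sec:5}

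\subsection{Most chords have almost the model length}
Let $\ell,\tau,\gamma$ be as in Theorem \ref{dens}, with $\gamma_0$ decreased if necessary. Put $t=R_0-\tau$ and $x_a=(t,a)$ for $a\in S^n$. The comparison angle $\tilde\theta(a,b)\in[\theta(a,b),\pi]$ at $p_0$ is given by
\begin{equation}\label{ang}
\Phi_\d(d(x_a,x_b))=s_\d(t)^2\big(1-\cos\tilde\theta(a,b)\big).
\end{equation}

\begin{lem}\label{most}
Let $\Lambda\ge1$ and $\cC=\cC(q,\ell)$. The proportion of pairs $(a,b)\in\cC\times\cC$ with $\tilde\theta-\theta\ge\Lambda^2\e\ell^{1-n}$ is at most $C(\Lambda^{-1}+\sqrt\gamma)$.
\end{lem}
\begin{proof}
Put $\nu=\nu_\tau$, $\kappa=\e\ell^{-n}\le\gamma^2$ and $\sigma=\kappa\ell$. Since $g_r\ge g_t$ for $r\ge t$, every function $\psi$ that is $1$-Lipschitz for $g_t$ satisfies
\begin{equation}\label{lip}
|\nabla^M\psi|\le1/s_\d(r)\quad\text{on the support of }\chi_\tau .
\end{equation}

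\emph{Step 1: very short chords.} We show that
\begin{equation}\label{short}
(\omega\times\omega)\big\{(a,b):a\in\cC,\ \theta\le3\sigma,\ \tilde\theta>C\Lambda\sigma\big\}\le C\sigma^n\ell^n(\Lambda^{-1}+\gamma).
\end{equation}
Take a maximal $\sigma$-separated set $\{q_j\}\subset\cC$. Put $\cC_j=\cC(q_j,4\sigma)$ and
\[
m_j=\omega(\cB\cap\cC_j)+\int_{M_0\cap\xi^{-1}\cC(q_j,80\sigma)}\big((1+\ell/\tau)e+\Lambda^{-1}\big).
\]
By \eqref{e} and Lemma \ref{caps}, $\sum m_j\le C\ell^n(\Lambda^{-1}+\gamma)$.

Let $\psi$ be $1$-Lipschitz for $g_t$, with $\omega$-median $0$ on $\cC_j$, and let $\varphi=\min\{\psi_+/(\Lambda\sigma),1\}$. By \eqref{statnu} and \eqref{lip}, Lemma \ref{const} applies to $\varphi\nu$ on $\cC_j$, with $\eta_1=0$ and $\eta_2=Cm_j$. The density of $\varphi\nu$ vanishes on half of $\cC_j$, and is at least $\frac12$ on $\{\psi\ge\Lambda\sigma\}\setminus\cB$. One of these two sets must be exceptional. In either case $\omega(\cC_j\cap\{\psi\ge\Lambda\sigma\})\le Cm_j$. The same holds for $-\psi$.

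Let $y$ minimize the $C^1$ function $\int_{\cC_j}d(\cdot,x_b)\,d\omega(b)$ on $\bar B_{R_0}$. The unit vectors $\log_yx_b/|\log_yx_b|$ then have mean zero. By Rauch comparison, the $n+1$ components of $b\mapsto\log_yx_b$ are $C$-Lipschitz for $g_t$. So there is $v\in T_yN$ with $|\log_yx_b-v|\le C_2\Lambda\sigma$ for all $b\in\cC_j$ outside a set of measure $C_2m_j$. Suppose $C_2m_j\le\omega(\cC_j)/4$. Then $|v|\le3C_2\Lambda\sigma$, since otherwise three quarters of the unit vectors would have inner product at least $\frac12$ with $v/|v|$. Consequently $d(x_a,x_b)\le8C_2\Lambda\sigma$ on $\cC_j\times\cC_j$, outside a set of measure $C\sigma^nm_j$. This is trivially true also if $C_2m_j>\omega(\cC_j)/4$. Summing over $j$ gives \eqref{short}.

\emph{Step 2: an eikonal inequality.} The function $\tilde\theta_a=\tilde\theta(a,\cdot)$ is $1$-Lipschitz for $g_t$. Indeed, where $0<\tilde\theta_a<\pi$, the first variation formula gives $|\nabla\tilde\theta_a|_{g_t}=\sin\angle/\sin\tilde\angle$. Here $\angle$ is the angle at $x_b$ of the triangle $p_0x_ax_b$, and $\tilde\angle$ is its comparison angle. The triangle is isosceles and $t<\frac{\pi}{2\sqrt\d}$, so $\angle\le\tilde\angle<\frac\pi2$.

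On the other hand, \eqref{sv} gives $|\nabla^M\theta_a|^2\ge(1-e^2)/s_\d^2$ where $\xi\ne\pm a$. By \eqref{lip}, at such points of the support of $\chi_\tau$ the function $u=\tilde\theta_a-\theta_a\ge0$ satisfies
\begin{equation}\label{eik}
\langle\nabla^Mu,\nabla^M\theta_a\rangle\le Ce^2-\tfrac12|\nabla^Mu|^2\quad\text{a.e.}
\end{equation}

\emph{Step 3: from scale $\sigma$ to scale $\ell$.} Let $\varphi_a=\min\{u/(\Lambda^2\sigma),1\}$. Apply Lemma \ref{stat} to $\phi=\chi_\tau^2\varphi_a$ and $V=V_{a,\sigma,\ell}$. We have $V^M=v\nabla^M\theta_a$, where $v\ge0$ and $v=0$ at $\pm a$. The negative term in \eqref{eik} absorbs the error $Ce|\nabla^Mu|$ at the cost of $Ce^2$. Using \eqref{cut}, we get
\[
\int\varphi_a\beta_{a,\ell}\,d\nu\le\int\varphi_a\beta_{a,\sigma}\,d\nu+C\int_M\Big(\frac{e^2|V|}{\Lambda^2\sigma}+\frac{e|V|}\tau+e|\nabla V|\Big).
\]
Now average over $a\in\cC$. By \eqref{V}, the averages of $|V|$ and $|\nabla V|$ are at most $C\ell^{1-n}$ and $C\ell^{-n}\log(1/\kappa)$. They vanish outside $\cC(q,5\ell)$, over which the integral of $e$ is at most $C\sqrt\kappa\,\ell^n$. So the last term contributes at most
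\[
C\big(\Lambda^{-2}+\sqrt\kappa\,\ell/\tau+\sqrt\kappa\log(1/\kappa)\big)\le C(\Lambda^{-2}+\sqrt\gamma).
\]
For the first term on the right, use $\nu(\cB)\le C\gamma^2\ell^n$, the bound $\nu\le C\omega$ off $\cB$, and \eqref{short}. It contributes at most $C(\Lambda^{-1}+\gamma)$. On the left, $\beta_{a,\ell}\ge c\ell^{-n}$ on $\cC$, and $\nu\ge\omega/2$ off $\cB$. Hence the mean of $\varphi_a(b)$ over $\cC\times\cC$ is at most $C(\Lambda^{-1}+\sqrt\gamma)$.
\end{proof}

\subsection{Filling in a simplex}
On pairs of points of $\bar B_{R_0}$ put $U=\Phi_\d(d)-\Phi_\d(d_\d)$. Then
\begin{equation}\label{U}
U\ge c\,d\,(d-d_\d)\ge0 .
\end{equation}
The projective chart $\Pi=c_\d(R_0)\frac{s_\d(r)}{c_\d(r)}\,\xi$ maps $(\bar B_{R_0},d_\d)$ onto the closed Euclidean unit ball. It is $C$-bi-Lipschitz and takes model geodesics to segments.

\begin{lem}\label{bar}
Let $x_0,\dots,x_{n+1}\in\partial B_t$, $t<R_0$, satisfy $U(x_i,x_j)\le\eta$. There is a continuous map $w\mapsto o(w)\in B_{R_0}$ on the simplex of weights $w_i\ge0$, $\sum w_i=1$, such that
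\[
\Big|\Pi(o(w))-\sum w_i\Pi(x_i)\Big|\le C\sqrt\eta .
\]
If all $w_i,w_i'\ge w_*>0$ and $\Pi(o(w'))$ lies in the convex hull of the $\Pi(x_i)$, then $U(o(w),o(w'))\le C\eta/w_*$.
\end{lem}
\begin{proof}
Let $o$ minimize $\mathcal F=\sum w_i\Phi_\d(d(\cdot,x_i))$. Let $\bar o$ minimize the function $\bar{\mathcal F}\le\mathcal F$ defined in the same way by $d_\d$. The minimum values satisfy $0\le\bar v\le v\le\Phi_\d(t)$, so $1-\d v\asymp1-\d\bar v\asymp1$. The model law of cosines is
\begin{equation}\label{cos}
\Phi_\d(d_\d)=\Phi_\d(r)+c_\d(r)\Phi_\d(r')-s_\d(r)s_\d(r')\langle\xi,\xi'\rangle .
\end{equation}
It shows that $\Pi(\bar o)=\sum w_i\Pi(x_i)$. In polar coordinates at $o$, it holds for $d$ with ``$\ge$''. Averaging over the $x_i$ and using $\nabla\mathcal F(o)=0$, we get
\[
\mathcal F(y)\ge v+(1-\d v)\Phi_\d(d(y,o)),\qquad\bar{\mathcal F}(y)=\bar v+(1-\d\bar v)\Phi_\d(d_\d(y,\bar o)).
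\]
In particular $o$ is unique, hence continuous in $w$. If $U(y,x_i)\le\eta'$ for all $i$, then
\begin{equation}\label{var}
v+(1-\d v)\Phi_\d(d(y,o))\le\bar v+(1-\d\bar v)\Phi_\d(d_\d(y,\bar o))+\eta' .
\end{equation}
Averaging this over $y=x_j$ gives $v(2-\d v)\le\bar v(2-\d\bar v)+\eta$, so $v-\bar v\le C\eta$. Since $\bar v\le\bar{\mathcal F}(o)\le v$, we conclude that
\[
d_\d(o,\bar o)^2\le C\eta,\qquad\sum w_iU(o,x_i)=v-\bar{\mathcal F}(o)\le C\eta .
\]

Put $l(y)=\Phi_\d(d_\d(y,\bar o))-\Phi_\d(d_\d(y,o))$. Then \eqref{var} implies $U(y,o)\le l(y)+C(\eta+\eta')$. With $y=x_j$ we get $l(x_j)\ge-C\eta$. But $\sum w_jl(x_j)=\bar v-\bar{\mathcal F}(o)\le0$, so $l(x_j)\le C\eta/w_*$. By \eqref{cos}, $l/c_\d(r)$ is an affine function of $\Pi$. Hence $l\le C\eta/w_*$ on the convex hull. Now take $y=o(w')$ and $\eta'=C\eta/w_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GH}]
We identify points with their images under $\Pi$. Let $z=(1-s^2)q$, with $q\in S^n$ and $0<s\le1$. Consider the affine map
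\[
T_z(y)=\Big(\frac{y-\langle y,q\rangle q}s,\ \frac{1-\langle y,q\rangle}{s^2}\Big)\in q^\perp\times\R ,
\]
and the ellipsoids $\mathcal E_z(a)=\{y:|T_z(y)-T_z(z)|\le a\}$. We claim that there are $c_1,c_2>0$ such that
\begin{equation}\label{loc}
d-d_\d\le C\e s^{-n}\quad\text{on }\mathcal E_z(c_1),\qquad\text{provided }\e\le c_2s^{n+2}.
\end{equation}

Let $q_0=q$, and let $q_1,\dots,q_{n+1}$ form a regular simplex on the parallel $\langle\cdot,q\rangle=1-\frac32s^2$ of $S^n$. Then $\theta(q,q_i)\le\frac{\sqrt3}2\pi s$. The points $T_z(q_i)$ span a simplex with apex $0$ and a regular base at height $\frac32$, of circumradius between $\frac{\sqrt3}2$ and $\sqrt3$. It contains a ball of fixed radius $5c_1$ about $T_z(z)=(0,1)$.

Take $\ell=\pi s$, $\tau=c_3s^2$, $a_i\in\cC(q_i,c_3s)$ and $x_i=x_{a_i}$. Then $|T_z(x_i)-T_z(q_i)|\le Cc_3$. Fix $c_3$ so small that the simplex spanned by the $x_i$ contains $\mathcal E_z(4c_1)$. Its barycentric coordinates are then at least $c$ on $\mathcal E_z(3c_1)$.

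Choose the $a_i$ independently at random. By Lemma \ref{most}, the probability that some pair has $\tilde\theta-\theta\ge\Lambda^2\e\ell^{1-n}$ is at most $C(\Lambda^{-1}+\sqrt\gamma)$, where $\gamma\le C\sqrt{c_2}$. Fix $\Lambda$ large and then take $c_2$ small, so that this probability is less than $1$. By \eqref{ang} we obtain points with
\[
U(x_i,x_j)\le\tilde\theta\,(\tilde\theta-\theta)\le C\e s^{2-n}.
\]
In the coordinates $T_z$, the map $\sum w_ix_i\mapsto o(w)$ of Lemma \ref{bar} moves points by at most $C(\e s^{-n-2})^{1/2}\le c_1$, if $c_2$ is small. By Brouwer's theorem, each point of $\mathcal E_z(2c_1)$ is the image of a point of $\mathcal E_z(3c_1)$. So Lemma \ref{bar} gives $U\le C\e s^{2-n}$ on $\mathcal E_z(2c_1)$.

By \eqref{U}, this proves $d-d_\d\le C\e s^{-n}$ for pairs in $\mathcal E_z(2c_1)$ with $d\ge cs^2$. Given $x,y\in\mathcal E_z(c_1)$ with $d(x,y)<cs^2$, extend the $g$-geodesic $[x,y]$ to a point $y'$ with $d(x,y')=cs^2$. For small $c$ it stays in $\mathcal E_z(2c_1)$, because $d_\d\le d$. For the same reason, $(d-d_\d)(x,y)\le(d-d_\d)(x,y')$. This proves \eqref{loc}.

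Now let $\tau\ge\tau_*:=C_3\e^{2/(n+2)}$ be arbitrary, with $C_3$ large, and let $x,y\in\bar B_{R_0-\tau}$. The segment $xy$ lies on a chord of the unit ball, of length $2L$ and unit direction $\mathbf u$. Let $z=(1-s^2)q$ be a point of the segment at distance $l$ from the midpoint of the chord. Then $c\tau\le s^2\asymp L(L-l)$, $s\le L$ and $|\langle\mathbf u,q\rangle|\le L$. Hence
\[
|dT_z(\mathbf u)|\le2L/s^2\le C/(L-l).
\]
So each dyadic range of $L-l$ is covered by a bounded number of the sets $\mathcal E_z(c_1)$. As $d-d_\d$ is subadditive along model geodesics, \eqref{loc} and a geometric series give $(d-d_\d)(x,y)\le C\e\tau^{-n/2}$.

Finally, moving two points of $\bar B_{R_0}$ radially into $\bar B_{R_0-\tau_*}$ changes $d$ and $d_\d$ by at most $2\tau_*$. This gives the bound $C\e^{2/(n+2)}$ on the whole ball, which also covers the case $\tau<\tau_*$.
\end{proof}

\section{Examples showing optimality}\label{sec:6}

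Here $\d=0$ and $R=2$. The examples are symmetric under $x\mapsto-x$, so $p_0=0$. We use the following fact: for a symmetric tensor $h$ on $S^n$ with $\|h\|_\infty$ small,
\begin{equation}\label{eig}
\lambda_1(g_0+h)\ge n-C\|h\|_{L^1}.
\end{equation}
To see this, subtract from a first eigenfunction its round mean, which does not increase its Rayleigh quotient. Write the result as $v=v_1+v_2$, with $v_1$ linear and $v_2$ a sum of higher harmonics. In the metric $g_0+h$,
\[
\int(|dv|^2-nv^2)\ge(c-C\|h\|_\infty)\|v_2\|_{W^{1,2}}^2-C\|h\|_{L^1}\|v_1\|_{C^1}^2 ,
\]
and $\|v_1\|_{C^1}\le C\|v\|_{L^2}$.

\begin{example}[Optimality of (M2)]\label{ex1}
Let $\rho$ be small, $z_0=(1-3\rho,0)\in\R^2$, and
\[
\kappa(z)=\chi(|z-z_0|/\rho)+\chi(|z+z_0|/\rho).
\]
In polar coordinates $(w,\varphi)$, give $\R^2$ the metric $dw^2+j^2d\varphi^2$, where $j_{ww}=\kappa j$ and $j=w$ near $0$. Its curvature is $-\kappa$. Its product $N$ with $\R^{n-1}$ is a Cartan--Hadamard manifold with $-1\le K_N\le0$. In the shell $|r-1|\le\rho$, the metric equals the Euclidean metric $g_E$ except over
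\[
\mathcal A=\{\xi:|\xi_2|\le C\rho,\ \xi_3^2+\dots+\xi_{n+1}^2\le C\rho\},\qquad\omega(\mathcal A)\le C\rho^{\frac{n+1}2}.
\]
There $|\partial^i(g-g_E)|\le C\rho^{2-i}$ for $i\le2$.

For $\|u\|_{C^1}\le\rho$, the graph $r=1+u(\xi)$ has mean curvature $1$ if and only if
\[
(\Delta+n)u=\mathcal Q(u)+\langle a,\nabla^2u\rangle+b .
\]
Here $\mathcal Q$ is the Euclidean quadratic remainder, which is affine in $\nabla^2u$. The functions $a,b$ of $(\xi,u,\nabla u)$ vanish for $\xi\notin\mathcal A$. They are $O(\rho^2)$ and $O(\rho)$ respectively, and their derivatives in $(u,\nabla u)$ are $O(\rho)$ and $O(1)$. The operator $\Delta+n$ is invertible on even functions. So for fixed $p>n$, the contraction principle gives an even solution with $\|u\|_{W^{2,p}}\le C\rho\,\omega(\mathcal A)^{1/p}$, which is smooth by elliptic regularity. The $L^2$ estimate then gives $\|u\|_{W^{2,2}}\le C\rho\,\omega(\mathcal A)^{1/2}$. Since the Green function is integrable, $\|u\|_{L^1}\le C\rho\,\omega(\mathcal A)$.

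By \eqref{eig}, the graph $M$ has $\lambda_1\ge n-C\rho^{(n+3)/2}$. It also has $|H|\equiv1$ and bounded volume. So it satisfies the hypotheses of Theorem \ref{HX}, with $R_0=1$ and $\e=C\rho^{(n+3)/2}$.

Suppose that $B(0,1)$ is $\eta$-close to the Euclidean ball in $C^{1,\alpha}$, with $\eta$ small. Then $g'=F_*g$ has scalar curvature $-2$ on a Euclidean ball of radius $\rho/10$. In coordinates, $\operatorname{Scal}=\partial_iZ^i+O(|\partial g'|^2)$, where $Z$ is linear in $\partial g'$. The oscillation of $Z$ on this ball is at most $C\eta\rho^\alpha$. Integration over the ball gives $\rho^{n+1}\le C\eta\rho^{n+\alpha}$. Hence $\eta\ge c\rho^{1-\alpha}\ge c\,\e^{2(1-\alpha)/(n+3)}$.
\end{example}

\begin{example}[No lower curvature bound]\label{ex2}
Let $h>0$ be small. Give $N=\R\times\R^n$ the metric $dx_1^2+j(x_1)^2|dx'|^2$, where $j$ is even, convex, and equal to $1$ on the slab $|x_1|\le1-h$. Then $K_N\le0$. The flat slab contains the following hypersurfaces.
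\begin{enumerate}[(i)]
\item The convex graph $r=1-hP(\xi)$, where $P$ is the zonal harmonic of degree $4$ with $P(\pm e_1)=1$. As $P$ is orthogonal to polynomials of degree at most $2$, the first variations of $\|H\|_2$ and of the first $n+1$ nonzero eigenvalues vanish. So (P) holds with $\e=Ch^2$.
\item For $n\ge3$, the graph $r=1-h\sum_\pm\beta(\theta_{\pm e_1}/\sqrt h)$. It has bounded curvature, and is round outside a set of area $Ch^{n/2}$. By \eqref{eig}, (P) holds with $\e=Ch^{n/2}$.
\end{enumerate}
In both cases $R_0=1+o(h)$, so $B(0,R_0)$ contains the points $(x_1,x')$ with $|x_1|\le1-h/2$ and $|x'|\le h/4$. Now let $j(1-3h/4)\to\infty$, which does not affect $M$. The volume of $B(0,R_0)$ tends to infinity, so the ball is not $C^0$-close to a Euclidean one. The ball also contains arbitrarily many points at mutual distance at least $h/2$, so its Gromov--Hausdorff distance from $B_0(R_0)$ is at least $h/8$. Thus the exponent for the whole ball in Theorem \ref{GH} cannot exceed $\min\{\frac12,\frac2n\}$.
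\end{example}

\section{Appendix}

The argument below follows the singular integral proof of the strong constancy lemma \cite{Al}; see \cite{BW} for a related quantitative statement.

\begin{proof}[Proof of Lemma \ref{const}]
The equal-area azimuthal chart at $q$ preserves divergences. By the Poincar\'e inequality, it changes the norms of $\nabla V$ by bounded factors. Under dilations, $\eta_1^2$ and $\eta_2$ scale like volumes. So we may work in $\R^n$ with Lebesgue measure and $\sigma=1$, assuming the hypothesis for $V$ supported in $\{|y|<10\}$. The function $\beta_{q,\sigma}$ becomes a radial probability density, supported in $\{|y|\le3\}$, with bounded derivatives.

By the Hahn--Banach theorem, $\partial_i\nu=\sum_j\partial_jF_{ij}$ on $\{|y|<10\}$, where $F=F'+F''$ has compact support, $\|F'\|_{L^2}\le C\eta_1$, and $F''$ is a measure of mass at most $C\eta_2$. Put $u=\sum\partial_i\partial_j\Delta^{-1}F_{ij}$. Then $h=\nu-u$ is harmonic on $\{|y|<10\}$.

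Fix a radial mollifier $\psi$, supported in $\{|y|\le3\}$ and positive on $\{|y|\le2\}$. For $|y|\le1$ the mean value property gives
\[
\nabla h=\psi*(\divv F-\nabla u)=O(\eta_1+\eta_2),
\]
and likewise $h(0)=\bar\vartheta-\langle u,\beta_{q,\sigma}\rangle=\bar\vartheta+O(\eta_1+\eta_2)$. The lemma is trivial unless $\eta_1+\eta_2$ is small. So we may assume $|h-\bar\vartheta|\le\frac1{16}$ for $|y|\le1$.

The function $u^*=\sup_{s>0}|\psi_s*u|$ is dominated by the maximal truncated second order Riesz transforms of $F$ and the Hardy--Littlewood maximal function of $F$. These operators are bounded on $L^2$ and of weak type $(1,1)$ \cite[Chapters I, II]{St}. The weak type bound for $u^*$ extends to measures by mollification. Hence
\[
\big|\{u^*>\tfrac1{16}\}\big|\le C(\eta_1^2+\eta_2).
\]
At every other point with $|y|\le1$, and for all $s\le1$, the value $\psi_s*\nu=h+\psi_s*u$ is within $\frac18$ of $\bar\vartheta$. This bounds the mass of small balls. Letting $s\to0$ gives $|\vartheta-\bar\vartheta|\le\frac18$ at almost all such points.
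\end{proof}

\end{document}
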